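\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Gradient estimates by a three-point maximum principle]{Gradient estimates for $\Delta_pu-|\nabla u|^q=0$ on a complete Riemannian manifold by a three-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short pointwise proof of the Cheng--Yau type estimate of Han, He and Wang for $\Delta_pu-|\nabla u|^q=0$ under a lower Ricci bound, for all $p>1$ and $q>p-1$. The proof examines one maximum of an explicit function of three points. Apart from interior regularity at noncritical points, it uses only the variation formulas for arc length. No Sobolev inequality, Bochner formula or iteration is needed. The same argument allows a bounded source term.
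\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Cheng and Yau \cite{CY}, local gradient bounds have been a standard route from a curvature hypothesis to Harnack inequalities and Liouville theorems. We consider such bounds for the quasilinear Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\Delta_pu-|\nabla u|^q=0,\qquad p>1,\quad q>p-1,
\end{equation}
on a complete Riemannian manifold $(M,g)$ of dimension $n$.

In Euclidean space, Bernstein's method was applied to \eqref{HJ} by Lions \cite{Li} for $p=2$, and by Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV} for $1<p\le n$. The latter paper also treats manifolds, with hypotheses on the sectional curvature or the convexity radius when $p\ne2$.

For $q=p$, equation \eqref{HJ} is satisfied by $u=-(p-1)\log w$ whenever $w$ is positive and $p$-harmonic. Kotschwar and Ni \cite{KN} proved the local estimate in this case under a lower bound on sectional curvature. Wang and Zhang \cite{WZ} reduced the hypothesis to a lower Ricci bound by Moser iteration, based on the Sobolev inequality of Saloff-Coste \cite{SC}. Han, He and Wang \cite{HHW} extended that method to all $q>p-1$ and obtained the following theorem.

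\begin{thm}[{\cite[Theorem 1.1]{HHW}}]\label{main}
Let $(M,g)$ be complete, with $\ric\ge-(n-1)\kappa g$ for some $\kappa\ge0$. Let $p>1$ and $q>p-1$. Every solution $u\in C^1(B_R(o))$ of \eqref{HJ} satisfies
\[
\sup_{B_{R/2}(o)}|\nabla u|\le C_{n,p,q}\left(\frac{1+\sqrt\kappa R}{R}\right)^{\frac1{q-p+1}}.
\]
\end{thm}

For $p\neq2$, the earlier proofs known to us under a Ricci bound alone all use integral iteration. The obstacle to a pointwise proof is well known. Applying the linearized $p$-Laplacian to a radial cutoff produces the Hessian of the distance function in the direction of $\nabla u$, which the Ricci curvature does not control. The recent paper \cite{Liu} discusses this obstacle and relies on \cite{WZ} for its interior estimate.

The purpose of this paper is to prove Theorem \ref{main} pointwise. We compare $u(x)-u(y)$ with the length of a broken geodesic from $x$ to $y$ through a third point $z$, and we \emph{localize at $z$}. The equation is used only at $x$ and $y$. So $z$ can be moved equally in all directions, and only the ordinary Laplacian falls on the cutoff. This replaces the Bochner computation, the Sobolev inequality, the initial integral bound and the iteration of \cite{WZ,HHW}. The case $n=2$ needs no separate treatment.

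Several ingredients are borrowed. Doubling the variables against a strictly concave modulus is the method of Ishii and Lions \cite{IL}. Its use with a cutoff for viscous Hamilton--Jacobi equations in $\mathbb R^n$ can be found in \cite{CLP,AT}. Moving both ends of a geodesic in parallel, so that only the Ricci curvature appears, underlies the coupling method \cite{Ke,Cr} and the two-point estimates of Andrews and Clutterbuck \cite{AC}. The closest work in method is that of Andrews and Xiong \cite{AX}, who obtain global two-point estimates for isotropic quasilinear equations on compact manifolds and on manifolds of bounded geometry. Smooth upper supports for the distance go back to Calabi \cite{Ca}, and three-point functions are familiar from concavity estimates \cite{Ko}. What we have not found in the literature is the use of a free intermediate point to carry the cutoff.

\begin{rem}
For $q=p$, Theorem \ref{main} is the estimate of \cite{WZ}. Letting $R\to\infty$ shows that entire solutions of \eqref{HJ} satisfy $|\nabla u|\le C\kappa^{1/(2(q-p+1))}$. This gives the Liouville theorem and the Harnack inequality of \cite{HHW}.
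\end{rem}

Since the equation is never differentiated in our argument, a source term can be added at little cost. Consider
\begin{equation}\label{HJf}
\Delta_pu-|\nabla u|^q+f=0.
\end{equation}

\begin{thm}\label{source}
Let $M$, $\kappa$, $p$, $q$ be as in Theorem \ref{main}, and let $f$ be bounded and locally Lipschitz on $B_R(o)$. Every solution $u\in C^1(B_R(o))$ of \eqref{HJf} satisfies
\[
\sup_{B_{R/2}(o)}|\nabla u|\le C_{n,p,q}\left[\left(\frac{1+\sqrt\kappa R}{R}\right)^{\frac1{q-p+1}}+\|f\|_\infty^{1/q}\right].
\]
\end{thm}

\begin{rem}
For bounded $u$, this applies to $f=b(x)|u|^{r-1}u$ with $b\in W^{1,\infty}$ and $r\ge1$, the case studied in \cite{HHW}. The resulting bound involves no derivative of $b$ and does not require $q>1$.
\end{rem}

Section \ref{s2} contains two elementary lemmas, one on arc length and one on the test function. Theorem \ref{main} is proved in Section \ref{s3}, and Theorem \ref{source} in Section \ref{s4}.

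\section{Preliminaries}\label{s2}

We write
\[
\sigma=q-p+1>0.
\]
The letter $C$ denotes positive constants that depend only on $n,p,q$ and may change from line to line.

Solutions are understood in the weak sense. We use the following standard regularity fact, as does \cite{HHW}: \emph{a $C^1$ solution of \eqref{HJ}, or of \eqref{HJf} with $f$ locally Lipschitz, is $C^2$ on the open set $\{\nabla u\ne0\}$.} Indeed, $u$ is locally $C^{1,\alpha}$ by \cite{Di,To}, and near a noncritical point the equation is uniformly elliptic, so Schauder theory applies. No quantitative form of this fact is needed.

At a noncritical point, let $e=\pm\nabla u/|\nabla u|$, and let $\Delta^\perp u$ be the trace of $\nabla^2u$ on $e^\perp$. Dividing \eqref{HJ} by $|\nabla u|^{p-2}$ gives
\begin{equation}\label{nondiv}
\Delta^\perp u+(p-1)\nabla^2u(e,e)=|\nabla u|^{1+\sigma}.
\end{equation}

The first lemma contains all the geometry that we need. It holds regardless of the cut locus.

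\begin{lem}\label{length}
Assume $\ric\ge-(n-1)g$. Let $\gamma:[0,s]\to M$ be a unit speed geodesic with $0<s\le1$. Identify the tangent spaces along $\gamma$ by parallel transport, and put $e=\dot\gamma$ and $v^\perp=v-\la v,e\ra e$. There are smooth functions $S_0(v)$ and $S_1(v)$, defined for small tangent vectors $v$, such that $S_0(0)=S_1(0)=s$ and
\[
d\big(\gamma(0),\exp_{\gamma(s)}v\big)\le S_0(v),\qquad
d\big(\exp_{\gamma(0)}v,\exp_{\gamma(s)}v^\perp\big)\le S_1(v).
\]
Their Euclidean derivatives at $v=0$ satisfy
\begin{gather*}
\nabla S_0=e,\qquad \nabla^2S_0(e,e)=0,\qquad \Delta S_0\le 2(n-1)/s,\\
\nabla S_1=-e,\qquad \Delta S_1\le n-1.
\end{gather*}
\end{lem}

\begin{proof}
Let $S_j(v)$ be the length of the curve $\tau\mapsto\exp_{\gamma(\tau)}V_j(\tau)$, $0\le\tau\le s$, where
\[
V_0(\tau)=\frac\tau s\,v,\qquad V_1(\tau)=v-\frac\tau s\la v,e\ra e.
\]
These curves join the required points, and their lengths are smooth in $v$ near $0$. Put $K_\tau(v)=\la\mathrm{Rm}(v,e)e,v\ra$ at $\gamma(\tau)$. The first and second variation formulas give
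\begin{align*}
S_0(v)&=s+\la v,e\ra+\frac{|v^\perp|^2}{2s}-\frac12\int_0^s\frac{\tau^2}{s^2}K_\tau(v)\,d\tau+O(|v|^3),\\
S_1(v)&=s-\la v,e\ra-\frac12\int_0^sK_\tau(v)\,d\tau+O(|v|^3).
\end{align*}
There are no second order boundary terms, because the endpoints move along geodesics as $v$ is scaled. The claims follow from $K_\tau(e)=0$ and $\operatorname{tr}K_\tau=\ric(e,e)\ge-(n-1)$.
\end{proof}

We now define the test function. Fix $L>0$. For $s,t,\rho\ge0$ put
\[
\ell=s+t,\qquad N=\sqrt{s^2+t^2},\qquad \eta=1-\rho-4N.
\]
On the set $\{\eta>0\}$ define
\begin{equation}\label{phi}
\varphi(s,t,\rho)=\omega(\ell)\,W,\qquad
\omega(\ell)=\ell-\tfrac13\ell^{3/2},\qquad W=L\eta^{-2/\sigma}.
\end{equation}
There $\ell<1$, so
\[
\tfrac12\le\omega'\le1,\qquad \tfrac12\ell\le\omega\le\ell,\qquad \omega''=-\frac1{4\sqrt\ell}.
\]
In particular, $\varphi$ is increasing in $s$ and $t$ and nondecreasing in $\rho$.

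\begin{lem}\label{calc}
Suppose that $\eta>0$ and $s,t\ge\ell/4>0$, and put $A=W(1+\ell/\eta)$. Then, with $C$ independent of $L$,
\begin{gather}
\frac AC\le\varphi_s,\varphi_t\le CA,\qquad 0\le\varphi_\rho\le CA,\qquad
|\varphi_s-\varphi_t|\le \frac{C\ell W}{\eta},\label{first}\\
D^2\varphi(\xi,\xi)\le-\frac{W}{4\sqrt\ell}(\xi_1+\xi_2)^2+\frac{CA}{\eta}|\xi|^2
\qquad\text{for all }\xi\in\mathbb R^3.\label{second}
\end{gather}
\end{lem}

\begin{proof}
We have
\[
\varphi_s=\omega'W+\frac{8s}{\sigma N}\frac{\omega W}\eta,\qquad
\varphi_t=\omega'W+\frac{8t}{\sigma N}\frac{\omega W}\eta,\qquad
\varphi_\rho=\frac2\sigma\frac{\omega W}\eta.
\]
Since $s/N$ and $t/N$ lie in $[1/4,1]$, this gives \eqref{first}. Next, $|D\eta|\le5$ and $|D^2\eta|\le C/\ell$, so
\[
|DW|\le\frac{CW}\eta,\qquad |D^2W|\le CW\Big(\frac1{\eta^2}+\frac1{\ell\eta}\Big)=\frac{CA}{\ell\eta}.
\]
Now \eqref{second} follows from the product rule
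\[
D^2\varphi(\xi,\xi)=\omega''W(\xi_1+\xi_2)^2+2\omega'(\xi_1+\xi_2)DW(\xi)+\omega\,D^2W(\xi,\xi).\qedhere
\]
\end{proof}

\section{Gradient estimates for solutions to \texorpdfstring{$\Delta_pu-|\nabla u|^q=0$}{the Hamilton--Jacobi equation}}\label{s3}

Theorem \ref{main} will follow by scaling from its unit scale version.

\begin{prop}\label{unit}
Let $M$ be complete with $\ric\ge-(n-1)g$, and let $u\in C^1(B_2(o))$ solve \eqref{HJ}. Then $|\nabla u(o)|\le C$.
\end{prop}

We may assume $\nabla u(o)\ne0$. Fix any $L$ with $0<L<|\nabla u(o)|$. It suffices to show that $L\le C$. We first locate a maximum of the three-point function. Varying its endpoints then bounds $L$ in terms of $\ell$ and $\eta$, and varying all three points bounds $\ell$ from below.

\subsection{The three-point function}

For $x,y,z\in M$ set
\[
s=d(z,x),\qquad t=d(z,y),\qquad \rho=d(o,z)^2.
\]
On the open set $\mathcal D=\{(x,y,z):\eta>0\}$ consider
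\[
F(x,y,z)=u(x)-u(y)-\varphi(s,t,\rho).
\]
In $\mathcal D$ we have $s,t<(1-\rho)/4\le1-\sqrt\rho$, so all three points lie in $B_1(o)$.

Take $y=z=o$, and let $x$ be at small distance $h$ from $o$ in the direction of $\nabla u(o)$. Then $F=(|\nabla u(o)|-L)h+o(h)>0$.

For each $c>0$, the set $\{F\ge c\}$ is compact in $\mathcal D$. Indeed, on this set $u(x)-u(y)\ge c$, so $\ell\ge d(x,y)$ is bounded away from zero by the uniform continuity of $u$ on $\overline{B_1(o)}$. Since also $\varphi\le\operatorname{osc}_{B_1(o)}u$ there, $\eta$ is bounded away from zero.

Hence $F$ attains a positive maximum. From now on $(x,y,z)$ is a maximum point, and $\varphi$, $W$, $A$, $\ell$, $\eta$ are evaluated there. Note that $\ell>0$. We claim that
\begin{equation}\label{middle}
s,t\ge\ell/4.
\end{equation}
Suppose that $t-s>N/2$. Move $z$ a small distance $h$ towards $y$ along a minimizing geodesic. By the triangle inequality, $\ell$ does not increase, and the new value of $\eta$ is at least
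\[
1-(\sqrt\rho+h)^2-4\sqrt{(s+h)^2+(t-h)^2}
=\eta+\Big(\frac{4(t-s)}N-2\sqrt\rho\Big)h+O(h^2)>\eta.
\]
So $\varphi$ strictly decreases, which contradicts maximality. The case $s-t>N/2$ is excluded by moving $z$ towards $x$. Thus $|s-t|\le N/2\le\ell/2$, which proves \eqref{middle}. In particular, Lemma \ref{calc} applies.

\subsection{Moving the endpoints}

Fix minimizing geodesics from $z$ to $x$ and from $z$ to $y$. Let $e$ and $S_0$ be given by Lemma \ref{length} for the first one. Since $\varphi$ is increasing in $s$, the function
\[
v\longmapsto u(\exp_xv)-\varphi(S_0(v),t,\rho)
\]
has a local maximum at $v=0$. Therefore $\nabla u(x)=\varphi_se\ne0$, and $u$ is $C^2$ near $x$. The second derivative test, along $e$ and on $e^\perp$, gives
\[
\nabla^2u(e,e)\le\varphi_{ss},\qquad \Delta^\perp u(x)\le\varphi_s\,\Delta S_0.
\]
Together with \eqref{nondiv}, this yields
\begin{equation}\label{atx}
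\varphi_s^{1+\sigma}-(p-1)\varphi_{ss}\le\Delta^\perp u(x)\le\frac{2(n-1)}s\,\varphi_s.
\end{equation}

Let $e'$ be the unit tangent of the second geodesic. The same test, applied to $-u$ at $y$, gives $\nabla u(y)=-\varphi_te'\ne0$ and $-\nabla^2u(e',e')\le\varphi_{tt}$. Hence, by \eqref{nondiv},
\begin{equation}\label{aty}
\Delta^\perp u(y)\le\varphi_t^{1+\sigma}+(p-1)\varphi_{tt}.
\end{equation}

By \eqref{second} we have $\varphi_{ss}\le CA/\eta$. Inserting this, \eqref{first} and \eqref{middle} into \eqref{atx}, we obtain
\begin{equation}\label{upper}
A^\sigma\le C\Big(\frac1\ell+\frac1\eta\Big).
\end{equation}

\subsection{Moving all three points}

Let $v\in T_zM$ be small, and move $z$ to $\exp_zv$. Transport $v$ to $x$ along the first geodesic, project it onto $e^\perp$, and exponentiate to get a point $X(v)$. Define $Y(v)$ near $y$ in the same way, using the second geodesic and $(e')^\perp$. Since $e$ and $e'$ are parallel to $\nabla u(x)$ and $\nabla u(y)$, we have at $v=0$
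\[
\Delta(u\circ X)=\Delta^\perp u(x),\qquad \Delta(u\circ Y)=\Delta^\perp u(y).
\]

Let $S(v)$ and $T(v)$ be the functions $S_1$ of Lemma \ref{length} for the two geodesics. If $z\ne o$, let $P=S_0^2$, where $S_0$ now belongs to a minimizing geodesic from $o$ to $z$. If $z=o$, let $P(v)=|v|^2$. Then $S$, $T$, $P$ bound from above the values of $s$, $t$, $\rho$ at the moved triple, with equality at $v=0$. At $v=0$ they satisfy
\[
|\nabla S|=|\nabla T|=1,\qquad |\nabla P|\le2,\qquad \Delta S,\ \Delta T,\ \Delta P\le4n.
\]

By the monotonicity of $\varphi$, the function
\[
v\longmapsto u(X(v))-u(Y(v))-\varphi\big(S(v),T(v),P(v)\big)
\]
has a local maximum at $v=0$, so its Laplacian there is nonpositive. Write $\xi^i=\partial_i(S,T,P)(0)$ in orthonormal coordinates, so that $\sum_i|\xi^i|^2\le6$. Using Lemma \ref{calc} and $\eta\le1$, we get
\begin{equation}\label{couple}
\begin{split}
\Delta^\perp u(x)-\Delta^\perp u(y)
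&\le\varphi_s\Delta S+\varphi_t\Delta T+\varphi_\rho\Delta P+\sum_{i=1}^nD^2\varphi(\xi^i,\xi^i)\\
&\le CA/\eta.
\end{split}
\end{equation}

On the other hand, \eqref{atx}, \eqref{aty} and \eqref{second} give
\begin{equation}\label{concave}
\begin{split}
\Delta^\perp u(x)-\Delta^\perp u(y)
&\ge\varphi_s^{1+\sigma}-\varphi_t^{1+\sigma}-(p-1)(\varphi_{ss}+\varphi_{tt})\\
&\ge\varphi_s^{1+\sigma}-\varphi_t^{1+\sigma}+\frac{(p-1)W}{2\sqrt\ell}-\frac{CA}\eta.
\end{split}
\end{equation}
By the mean value theorem, \eqref{first} and \eqref{upper},
\[
|\varphi_s^{1+\sigma}-\varphi_t^{1+\sigma}|\le CA^\sigma\,\frac{\ell W}\eta
\le C\Big(1+\frac\ell\eta\Big)\frac W\eta=\frac{CA}\eta.
\]
Comparing \eqref{couple} with \eqref{concave} and dividing by $W$, we arrive at
\begin{equation}\label{lower}
\frac1{\sqrt\ell}\le\frac C\eta\Big(1+\frac\ell\eta\Big).
\end{equation}

\subsection{Proof of Proposition \ref{unit} and Theorem \ref{main}}

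\begin{proof}[Proof of Proposition \ref{unit}]
If $\ell\le\eta$, then \eqref{lower} gives $1/\ell\le C\eta^{-2}$. If $\ell>\eta$, the same bound holds because $\eta\le1$. So \eqref{upper} yields
\[
L^\sigma\eta^{-2}=W^\sigma\le A^\sigma\le C\eta^{-2}.
\]
Thus $L\le C$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x_0\in B_{R/2}(o)$ and put
\[
\lambda=\frac R{4(1+\sqrt\kappa R)},\qquad \tilde g=\lambda^{-2}g,\qquad \tilde u=\lambda^{\frac1\sigma-1}u.
\]
Then $B_{2\lambda}(x_0)\subset B_R(o)$. Since $\kappa\lambda^2\le1$, we also have $\ric_{\tilde g}\ge-(n-1)\tilde g$. Moreover,
\begin{equation}\label{scale}
|\tilde\nabla\tilde u|_{\tilde g}=\lambda^{1/\sigma}|\nabla u|,\qquad
\tilde\Delta_p\tilde u=\lambda^{q/\sigma}\Delta_pu.
\end{equation}
So $\tilde u$ solves \eqref{HJ} on the $\tilde g$-ball of radius $2$ about $x_0$. Proposition \ref{unit} gives $|\nabla u(x_0)|\le C\lambda^{-1/\sigma}$, which is the assertion.
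\end{proof}

\section{Gradient estimates in the presence of a source term}\label{s4}

\begin{proof}[Proof of Theorem \ref{source}]
We first check that Proposition \ref{unit} remains true for \eqref{HJf} when $|f|\le1$. We may assume $|\nabla u(o)|>2$ and take $L\ge2$. Then $\varphi_s,\varphi_t\ge W/2\ge1$.

The right side of \eqref{nondiv} acquires the term $-f|\nabla u|^{2-p}$. At $x$ and $y$ we have $|\nabla u|\ge1$, so this term is bounded in absolute value by $|\nabla u|\le CA\le CA/\eta$. It enters only through \eqref{atx} and \eqref{aty}, and errors of size $CA/\eta$ are already allowed in the derivation of \eqref{upper} and \eqref{concave}. The rest of the proof is unchanged.

Now rescale as in the proof of Theorem \ref{main}, with
\[
\lambda^{-1}=\frac{4(1+\sqrt\kappa R)}R+\|f\|_\infty^{\sigma/q}.
\]
By \eqref{scale}, the rescaled source is $\lambda^{q/\sigma}f$, whose absolute value is at most $1$. Hence $|\nabla u|\le C\lambda^{-1/\sigma}$ on $B_{R/2}(o)$, and the theorem follows.
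\end{proof}

\begin{thebibliography}{99}

\bibitem{CY} S.~Y. Cheng and S.~T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem{Li} P.-L. Lions, \emph{Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre}, J. Analyse Math. \textbf{45} (1985), 234--254.

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garcia-Huidobro and L. V\'eron, \emph{Local and global properties of solutions of quasilinear Hamilton--Jacobi equations}, J. Funct. Anal. \textbf{267} (2014), 3294--3331.

\bibitem{KN} B. Kotschwar and L. Ni, \emph{Local gradient estimates of $p$-harmonic functions, $1/H$-flow, and an entropy formula}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 1--36.

\bibitem{WZ} X. Wang and L. Zhang, \emph{Local gradient estimate for $p$-harmonic functions on Riemannian manifolds}, Comm. Anal. Geom. \textbf{19} (2011), 759--771.

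\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. \textbf{36} (1992), 417--450.

\bibitem{HHW} D. Han, J. He and Y. Wang, \emph{Gradient estimates for $\Delta_pu-|\nabla u|^q+b(x)|u|^{r-1}u=0$ on a complete Riemannian manifold and Liouville type theorems}, arXiv preprint, September 2023.

\bibitem{Liu} B. Liu, \emph{Yau-type gradient estimates for $p$-harmonic functions on Riemannian manifolds with boundary under Dirichlet boundary condition}, arXiv:2609.23471.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{CLP} I. Capuzzo Dolcetta, F. Leoni and A. Porretta, \emph{H\"older estimates for degenerate elliptic equations with coercive Hamiltonians}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4511--4536.

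\bibitem{AT} S.~N. Armstrong and H.~V. Tran, \emph{Viscosity solutions of general viscous Hamilton--Jacobi equations}, Math. Ann. \textbf{361} (2015), 647--687.

\bibitem{Ke} W.~S. Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling property}, Stochastics \textbf{19} (1986), 111--129.

\bibitem{Cr} M. Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct. Anal. \textbf{99} (1991), 110--124.

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. \textbf{349} (2019), 1151--1197; arXiv:1808.09615.

\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

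\bibitem{Ko} N.~J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

\bibitem{Di} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\end{thebibliography}

\end{document}
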